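# Special Unitary Quivers, Incomplete Higgsing and N=4 Dualities in Three Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find a dual gauge theory for every irreducible component of the Higgs branch of a quiver with unitary and special unitary nodes, and prove that the component is the Coulomb branch of the dual. The quiver may be linear, or circular with at least two flavors in total. Complete Higgsing is not assumed. For linear quivers this proves the brane locking proposal. For them we also prove the other half of the duality, which identifies the Higgs branch of each dual with a singularity of the original Coulomb branch. For circular quivers, two nodes already give arbitrarily many duals.

## 1. Introduction

Many mirror pairs of three dimensional N=4 gauge theories [1] were first read off from singular geometries in string theory. Hori, Ooguri and Vafa [2] obtained the dual of a chain of unitary groups by degenerating a Calabi–Yau threefold $uv=F$ and listing the curves along which it becomes singular. They assume that every node is unitary and has at least twice as many flavors as colors. In this range the duality, also found with branes [3], is now a theorem about moduli spaces. Nakajima and Takayama [4] proved it for linear and circular quivers, using the definition of the Coulomb branch in [5].

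Without these assumptions the Higgs branch is in general a union of cones, such as the baryonic and mesonic branches of $SU(k)$ SQCD [6]. Bourget, Grimminger, Hanany, Kalveks and Zhong [7] used five-brane webs with "locked" branes to propose a magnetic quiver for each cone of a linear quiver with $U$ and $SU$ nodes. It is also expected that the Higgs branch of each magnetic quiver describes the original Coulomb branch near one of its singular points [8].

To our knowledge these statements have been established only in special cases. The chain $SU(1)\times\cdots\times SU(n-1)$ with $n$ flavors is treated in [9]. Line bundles on resolved Coulomb branches, which correspond to baryons, are identified in [10]. Coulomb branches of unitary theories with too few flavors are studied in [11]. Physical derivations of mirrors with $SU$ nodes appear in [12, 13].

Here we prove both statements for all linear quivers. We extend the first to circular quivers, and to every gauge group between $\prod SU(k_i)$ and $\prod U(k_i)$, connected or not. We know of no earlier proposal for the cones in this generality. We also show that the method of [2] produces the duals of linear quivers in the asymptotically free range.

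Section 2 explains the idea and states the dual pairs. Section 3 prepares two algebraic tools. Section 4 derives the dualities and ends with their Calabi–Yau description.

## 2. Basic Idea

### 2.1 A Single Node

Take $SU(k)$ with $N$ flavors, and suppose $e=2k-N>0$. The F-terms say that $\tilde QQ=\zeta\cdot 1$ for a scalar operator $\zeta$.

Where $\zeta\neq0$, the meson is $\zeta$ times a projector of rank $k$, and the complementary projector gives a meson of $SU(N-k)$. The product of a baryon and an antibaryon differs between the two theories by $\zeta^e$. On a Coulomb branch, the same factor appears in the product of two opposite monopoles when $e$ charged hypermultiplets are added.

On the remaining vacua $\zeta$ and the baryons vanish. The meson then has rank at most $N/2$, so $k$ can be lowered by one.

We perform these two steps node by node, much as partition functions are dualized in [13]. They lead to a quiver with enough flavors, whose unitary version has a known mirror. The baryons are then recovered from Poisson brackets.

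### 2.2 Generalization to Quivers

Consider nodes $i\in\mathbb Z/r$ with ranks $k_i\ge0$ and $n_i$ flavors, and a bifundamental between $i$ and $i+1$. A linear quiver is the case $k_0=0$. We assume $n=\sum n_i\ge2$. This does not restrict linear quivers, since flavors can be put on the empty node. Set

$$e_i=2k_i-k_{i-1}-k_{i+1}-n_i .$$

We call $k$ *good* if all $e_i\le0$.

An element $\chi$ of $L=\mathbb Z^r$ defines the character $\prod(\det g_i)^{\chi_i}$ of $G=\prod GL(k_i)$. We gauge the common kernel of the characters in a subgroup $\Lambda\subset L$. Thus $\Lambda=0$ gives unitary nodes and $\Lambda=L$ gives special unitary nodes. Let $\mathbf M$ be the space of hypermultiplet scalars and $\mu_i$ the moment maps. The Higgs chiral ring is

$$R(k,\Lambda)=\bigoplus_{\chi\in\Lambda}\Big(\mathbb C[\mathbf M\times\Lambda_{\mathbb C}]\big/(\mu_i-\zeta_i\cdot1)\Big)^{G,\chi},\qquad \zeta\in\Lambda_{\mathbb C}. \tag{1}$$

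In the original theory we take $\chi_i=0$ on empty nodes. At intermediate steps this may fail, and (1) serves as a definition. We call $\chi$ the weight, or baryon charge. The R-charge is normalized so that the scalars have degree one. The Higgs branch $\mathcal H(k,\Lambda)$ is the reduced variety of (1).

Write $\chi_i=\nu_{i+1}-\nu_i$, where $\nu_{p+r}=\nu_p+\nu_*$ and $\nu_*=\sum\chi_i$. Let $s_i$ be the reflection exchanging $\nu_i$ and $\nu_{i+1}$ periodically. Given a subgroup $\Gamma\subset\Lambda$, apply the following moves at nodes with $e_i>0$, in any order.

**(B)** If $\chi_i$ is not identically zero on $\Gamma$, lower $k_i$ by $e_i$, replace $\Gamma$ by $s_i\Gamma$, and record $e_i$ copies of the linear form $\chi_i$.

**(M)** If $\chi_i$ vanishes on $\Gamma$, lower $k_i$ by one.

The procedure *fails* if a rank becomes negative. Otherwise it ends with a good vector $k^+$, a product of reflections $w$, and linear forms $\beta_1,\dots,\beta_E$, which we pull back to the original $\Gamma$.

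### 2.3 The Dual Pairs

Extend the quiver periodically. Number its flavors by $b\in\mathbb Z$ so that their positions $i_b$ are nondecreasing, with $i_{b+n}=i_b+r$ and $1\le i_1,\dots,i_n\le r$. Writing $t_+=\max(t,0)$, define

$$h(p,a)=k_p+\sum_{b\le a}(i_b-p)_++\sum_{b>a}(p-i_b)_+ . \tag{2}$$

Let $b_p=\max\{b:i_b<p\}$, and let $\ell_p=k_p-k_{p-1}+b_p$ be the linking numbers. Then

$$h(p,a)-h(p-1,a)=\ell_p-a,\qquad \ell_i-\ell_{i+1}=e_i . \tag{3}$$

Denote by $h^+$ and $\ell^+$ the same quantities for $k^+$, and put $m_a=\min_p h^+(p,a)$.

**A-model:** the quiver $(k,\Lambda)$.

**B-model for $\Gamma$:** the gauge group is $\prod_{a\in\mathbb Z/n}U(m_a)$ times a torus with flux lattice $\Gamma$. For $\chi\in\Gamma$, let $\nu$ be the sequence of $w\chi$, normalized by $\nu_1=0$. Extend the fluxes of the unitary groups by $\phi_{a+n,s}=\phi_{a,s}+\nu_*$. The hypermultiplets have weights

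$$\phi_{a+1,s}-\phi_{a,s'}\ \ (0\le a<n),\qquad \phi_{\ell^+_p,s}-\nu_p\ \ (1\le p\le r),\qquad \beta_1,\dots,\beta_E. \tag{4}$$

These are bifundamentals, fundamentals and abelian hypermultiplets.

Put $d(\Gamma)=\sum_{a\in\mathbb Z/n}m_a$, with $d=-\infty$ if the procedure fails. We shall see that $d$ does not depend on the order of the moves. Call $\Gamma$ *saturated* if $\Gamma=\Lambda\cap\Gamma_{\mathbb C}$. A saturated $\Gamma$ is *admissible* if $d(\Gamma)\ge0$ and $d(\Gamma')<d(\Gamma)$ for every larger saturated $\Gamma'\subset\Lambda$.

**Theorem 1.** *The irreducible components of $\mathcal H(k,\Lambda)$ correspond bijectively to the admissible $\Gamma$. The component labelled by $\Gamma$ is isomorphic to the Coulomb branch of the B-model for $\Gamma$. The isomorphism preserves the R-charge and takes baryon charge to abelian flux.*

In particular, the Hilbert series of every cone is given by the monopole formula.

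For a linear quiver whose nodes $1,\dots,r-1$ are $U$ or $SU$, there is a closed form. Join $i$ to $i+1$ whenever node $i$ is unitary. This defines a partition $P_0$ of $\{1,\dots,r\}$. Each admissible lattice consists of the $\nu$ that are constant on the blocks of some partition $P$, equal to or coarser than $P_0$.

Within each block, repeatedly move one unit from an entry $\ell_p$ to the next entry of the block whenever the first is larger. Call the resulting numbers $\ell'_p$.

**B-model for $P$:** a chain $U(m_1)\times\cdots\times U(m_{n-1})$ with

$$m_a=\sum_{b=1}^a i_b-\sum_{p=1}^r(a-\ell'_p)_+ , \tag{5}$$

and one $U(1)$ for each block, with the overall $U(1)$ removed. Each $p$ gives an edge between its block and node $\ell'_p$ of the chain. The number of edges between two blocks $\sigma\ne\tau$ is

$$E_{\sigma\tau}=\sum_{p\in\sigma,\;q\in\tau}\big[\max(\ell'_p,\ell'_q)-\ell_{\max(p,q)}\big]. \tag{6}$$

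The procedure succeeds exactly when $m_a\ge0$ for $0\le a\le n$. These are the magnetic quivers proposed in [7].

**Theorem 2.** *Let the A-model be a linear quiver with $U$ and $SU$ nodes, and let $P$ be admissible. Then its Coulomb branch has a point whose formal neighborhood is that of the origin in*

$$(\text{Higgs branch of the B-model for }P)\times\mathbb C^{2f}$$

*for some $f\ge0$.*

Both theorems concern reduced algebraic varieties. We make no claim about nilpotent operators or metrics, and we do not prove Theorem 2 for circular quivers.

### 2.4 Examples

*Example 1.* For $\Lambda=0$ and good $k$ there are no moves. The B-model is the mirror of [2, 3].

*Example 2.* Take $SU(5)\times U(5)\times SU(6)$ with $2,3,4$ flavors, so $\ell=(5,2,6,3)$. For $P=\{1,2,3\},\{4\}$ we find $\ell'=(3,4,6,3)$. The chain has ranks $(1,2,4,4,3,3,2,1)$, and four edges join the two $U(1)$ nodes. This agrees with the worked example of [7].

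*Example 3.* Take the circular quiver $SU(5)\times SU(2)$ with two flavors of $SU(5)$. It has three cones.

| $\Gamma$ | $(k_1^+,k_2^+)$ | $(m_0,m_1)$ | abelian hypermultiplets | $\dim_{\mathbb H}$ |
|---|---|---|---|---|
| $L$ | $(1,0)$ | $(0,1)$ | four of charge $\chi_1$, two of charge $2\chi_1+\chi_2$ | 3 |
| $2\chi_1+\chi_2=0$ | $(1,1)$ | $(1,1)$ | four of charge $\chi_1$ | 3 |
| $\chi_1=0$ | $(3,2)$ | $(2,3)$ | none | 6 |

The second cone is defined by $\nu_4=\nu_1$. This condition winds around the circle and has no counterpart for linear quivers.

*Example 4.* Keep the flavors $(2,0)$ and take $\Lambda=L$. Undoing move (B) repeatedly from $k=(0,0)$ gives

$$(2,0),\ (2,4),\ (8,4),\ (8,12),\ \dots$$

For the $j$-th member, $\Gamma=L$ has $d=0$ and records $j$ pairwise independent forms, each with multiplicity at least two. On the kernel of any one of them a move (M) occurs with $e_i\ge2$. This raises $d$, as shown in section 4.2, so the kernel is admissible. Two nodes therefore give at least $j+1$ cones. In contrast, a linear $U/SU$ quiver has at most as many cones as $\{1,\dots,r\}$ has partitions.

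## 3. Two Operations on Chiral Rings

### 3.1 Splitting at a Node

Let $R$ be a $\Lambda$-graded algebra over $\mathbb C[\Lambda_{\mathbb C}]$, and let $\beta$ be an integral linear form on $\Lambda$. The *twist* $\mathrm{Tw}_\beta R$ has the same weight spaces as $R$. The product of elements of weights $\chi,\chi'$ is multiplied by

$$\beta(\zeta)^{(|u|+|v|-|u+v|)/2},\qquad u=\beta(\chi),\ v=\beta(\chi'),$$

and the degree in weight $\chi$ is raised by $|\beta(\chi)|$. If $R$ is a domain and $\beta(\zeta)\ne0$, the twist is isomorphic to the subring $\bigoplus\beta(\zeta)^{\beta(\chi)_+}R_\chi$. Geometrically this is the modification of Dancer and Swann [14].

Let $1_i$ denote the $i$-th unit vector.

**Proposition 1.** *If $e=e_i>0$, then $\mathcal H(k,\Lambda)$ is the union of two closed subvarieties.*

- *The mesonic part is the locus where $\zeta_i$ and all operators with $\chi_i\neq0$ vanish. It is $\mathcal H(k-1_i,\ \Lambda\cap\{\chi_i=0\})$.*
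- *The baryonic part is empty if $k_i<e$. Otherwise it is the variety of the $e$-fold twist $\mathrm{Tw}^e_{\chi_i}R(k-e1_i,\ s_i\Lambda)$.*

*Proof.* Put $c=k_i$. Let $U$ be the sum of the flavor space at $i$ and the neighboring color spaces, one for each edge. Write $N=\dim U$. The fields at the node are $Q:\mathbb C^c\to U$ and $\tilde Q:U\to\mathbb C^c$.

Let $Z_c$ be the ring (1) for this node alone, with all weights and with equation $\tilde QQ=\zeta$. By classical invariant theory, its weight zero part is generated by $\zeta$ and $M=Q\tilde Q$. The other weight spaces are generated over this part by monomials in $B=\wedge^cQ$, or in $\tilde B=\wedge^c\tilde Q$.

We first note that $Z_c$ is a domain when $2c\le N$. The locus where $Q$ is injective is smooth and irreducible, of the expected dimension $2cN-c^2+1$. The locus where $Q$ has rank $c-j<c$ has the smaller dimension $2cN-c^2-j(N-2c+j)$. So the equations define a reduced irreducible complete intersection.

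Now let $2c>N$. A point with $\zeta=0$ and $B\ne0$ is a limit of points with $\zeta\neq0$: add to $\tilde Q$ a small multiple of a left inverse of $Q$. The same holds if $\tilde B\neq0$. Hence $\operatorname{Spec}Z_c$ is the union of the closure of $\{\zeta\ne0\}$ and the locus $\{\zeta=B=\tilde B=0\}$.

The latter locus is the variety of all $M$ with $M^2=0$. Such matrices have rank at most $\lfloor N/2\rfloor\le c-1$, so the same variety arises for $c-1$.

Where $\zeta\neq0$, the matrix $M/\zeta$ is a projector of rank $c$. This requires $c'=N-c\ge0$. A point is then specified by $\zeta$, a decomposition $U=\operatorname{im}M\oplus\ker M$, and a nonzero $B\in\wedge^c\operatorname{im}M$. The antibaryon is fixed by $\langle\tilde B,B\rangle=\zeta^c$.

The same data specify a point for rank $c'$, through

$$\zeta'=-\zeta,\qquad M'=M-\zeta,\qquad \tilde B'=*B .$$

Here $*:\wedge^cU\to\wedge^{c'}U^*\otimes\det U$ is the natural isomorphism. This is the reflection functor of [15], with the baryons retained. Comparing with $\langle\tilde B',B'\rangle=\zeta'^{\,c'}$ gives

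$$*\tilde B=\pm\,\zeta^{e}B' .$$

The ring of the closure of $\{\zeta\neq0\}$ is therefore the subring of $Z_{c'}$ generated by $\zeta$, $M'$, $\tilde B'$ and $\zeta^eB'$. This is $\mathrm{Tw}^eZ_{c'}$. The degrees agree because $c=c'+e$.

We now restore the rest of the quiver. With suitable signs, each other $\mu_j$ involves $Q$ and $\tilde Q$ only through minus the diagonal blocks of $M$ belonging to node $j$. Thus $R(k,\Lambda)$ is obtained from $Z_c$ by adjoining the other fields, imposing equations in which only the weight zero part of $Z_c$ appears, and taking semi-invariants. These operations preserve surjections and nilpotence, and they commute with twisting. The substitution $M=M'+\zeta_i$ replaces $\zeta$ by $s_i\zeta$. The factor $\det U$ in $*$ replaces $\chi$ by $s_i\chi$. ∎

### 3.2 Recovering the Baryons

The next lemma is an algebraic relative of the Duistermaat–Heckman theorem [16]. Put $S=\mathbb C[\zeta_1,\dots,\zeta_r]$.

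**Lemma.** *Let $R$ and $R'$ be finitely generated $L$-graded Poisson algebras containing $S$ in weight zero, with $\{\zeta_i,s\}=\chi_is$ for $s$ of weight $\chi$. Assume the following.*

1. *All weight spaces are nonzero free $S$-modules.*
2. *$R/\mathfrak pR$ and $R'/\mathfrak pR'$ are domains for every prime $\mathfrak p\subset S$.*
3. *$R_0=R'_0$ as Poisson algebras over $S$.*
4. *The general fiber of $\operatorname{Spec}R_0\to L_{\mathbb C}$ is smooth, symplectic, unirational and simply connected.*

*Then the identity of $R_0$ extends to an isomorphism $\Phi:R\to R'$ of $L$-graded algebras.*

*Proof.* Let $K$ be the fraction field of $S$, and let $X=\operatorname{Spec}(R_0\otimes_SK)$. The product $R_\chi R_{-\chi}$ is a nonzero Poisson ideal of $R_0$. Since $X$ is connected and symplectic, it becomes the unit ideal on $X$. Hence the $R_\chi$ are line bundles on $X$, and their product is the tensor product. The same holds for $R'$.

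On the line bundle $\mathcal L=\operatorname{Hom}(R_\chi,R'_\chi)$ define

$$D_a\varphi=\{a,\varphi(\cdot)\}-\varphi(\{a,\cdot\}),\qquad a\in\mathcal O(X).$$

This is a derivation in $a$. It vanishes for $a\in K$, because $\zeta_i$ acts by $\chi_i$ on both bundles. It therefore depends only on the Hamiltonian vector field of $a$, and defines a connection on $\mathcal L$. The Jacobi identity says that the connection is flat.

Over $\bar K$, the scheme $X$ can be identified with a very general complex fiber. There $c_1(\mathcal L)$ is torsion, hence zero since $H_1(X,\mathbb Z)=0$. By the Kummer sequence, $\mathcal L$ is divisible by every integer in the Picard group. That group is finitely generated by unirationality, so $\mathcal L$ is trivial over $\bar K$.

The vanishing of $H_1$ also implies that all units are constant. By Hilbert's Theorem 90, $\mathcal L$ is then trivial over $K$. Choosing trivializations for a basis of $L$ gives a graded isomorphism $\Phi:R\otimes_SK\to R'\otimes_SK$.

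It remains to remove poles. For irreducible $g\in S$, the order of divisibility by $g$ is additive on products, by assumptions 1 and 2. Any two nonzero elements $s,s'\in R_\chi$ satisfy $as=a's'$ with nonzero $a,a'\in R_0$. Hence

$$c_g(\chi)=\operatorname{ord}_g\Phi(s)-\operatorname{ord}_g s$$

is independent of $s$. It is linear in $\chi$ and vanishes for almost all $g$.

Multiply $\Phi$ in weight $\chi$ by $\prod_g g^{-c_g(\chi)}$. It remains an algebra isomorphism and now preserves all orders. A free $S$-module consists of the elements of its localization whose orders are all nonnegative. Thus $\Phi(R)=R'$. ∎

## 4. Geometry of the Cones and the Dualities

We use four facts from [5] about the Coulomb branch ring of a theory with Cartan algebra $\mathfrak t$, Weyl group $W$ and dual torus $T^\vee$.

**(C1)** It is a finitely generated normal Poisson domain, free over $\mathbb C[\mathfrak t]^W$, whose character is the monopole formula. Away from the zeros of the roots and matter weights it coincides with $\mathbb C[\mathfrak t\times T^\vee]^W$.

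**(C2)** It is graded by the abelian fluxes, with the abelian vector multiplet scalars as moment map. For a torus factor, the part of flux zero is the mass deformation of the theory in which that torus is not gauged.

**(C3)** Passing from a flux lattice $L$ to a subgroup $\Gamma$ keeps the fluxes in $\Gamma$ and restricts the scalars to $\Gamma_{\mathbb C}$. In particular, removing a torus from the gauge group is Hamiltonian reduction by the dual torus.

**(C4)** Adding a hypermultiplet of abelian charge $\beta$ replaces the ring by its twist $\mathrm{Tw}_\beta$.

### 4.1 Good Quivers

**Proposition 2.** *If $k$ is good, then $R(k,\Gamma)$ is the Coulomb branch ring of the B-model for $\Gamma$, for every subgroup $\Gamma\subset L$.*

*Proof.* By (1) and (C3) it suffices to treat $\Gamma=L$. We apply the Lemma to $R=R(k,L)$ and the Coulomb branch ring $R'$.

*The Higgs side.* Regard the flavors as one extra node of rank one, and let $\alpha=(1,k)$. Crawley-Boevey [17, Theorems 1.2 and 5.6] proves the following. If the Cartan form satisfies $(\gamma,\alpha-\gamma)\le-2$ for all $0<\gamma<\alpha$, then every $\mu^{-1}(\zeta)$ is a reduced irreducible complete intersection, and its general point is a simple representation.

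By symmetry we may take $0\neq\gamma\le k$. Then

$$(\gamma,\alpha-\gamma)=\sum_i\gamma_ie_i-\sum_i(\gamma_i-\gamma_{i+1})^2 .$$

If $\gamma$ is not constant, the second sum is at least two. If it is constant, the first sum is $-n\gamma_0\le-2$. So the criterion holds.

The solutions of $\mu=\zeta$ thus form a flat family with integral fibers. This gives assumption 2, and the freeness in assumption 1 follows since $R$ is graded by the R-charge. A simple representation has a closed free orbit, so every weight occurs. The fibers of $\operatorname{Spec}R_0$ are irreducible of dimension $2d$, where

$$d=\sum_i n_ik_i-\tfrac12\sum_i(k_i-k_{i+1})^2. \tag{7}$$

For general $\zeta$ the fiber is smooth and symplectic. It is diffeomorphic to the resolved quiver variety [18], which is a component of the $\mathbb Z_r$-fixed locus in the moduli space of framed sheaves on $\mathbb P^2$. That variety has a contracting circle action with finitely many fixed points. Its open Białynicki-Birula cell is an affine space, so it is simply connected.

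*The Coulomb side.* Assumption 1 follows from (C1). Every root and every weight in (4) involves some $\phi$ nontrivially, so none vanishes modulo a prime $\mathfrak p\subset S$. By freeness, $R'/\mathfrak pR'$ embeds in its localization at these weights and roots. This localization is a domain by (C1), which proves assumption 2. The same description shows that the fibers of $\operatorname{Spec}R'_0$ are unirational.

*Weight zero.* Here we use the bow varieties of [4]. Draw a periodic staircase path in the $(p,a)$ plane, with a space of dimension $h(p,a)\ge0$ at each vertex. The $p$-steps carry "two-way parts" with complex parameters $\nu_p$, and the $a$-steps carry "triangles". By (3),

$$h(p,a-1)+h(p-1,a)=h(p,a)+h(p-1,a-1)+1,$$

so flipping a corner of the path is a Hanany–Witten transition. The results we need are these.

- A transition does not change the bow variety [4, Proposition 7.1].
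- If $h$ is constant along the $a$-steps, the bow variety is the quiver variety with parameters $\zeta_i=\nu_{i+1}-\nu_i$ [4, Theorem 2.15].
- If $h$ is constant along the $p$-steps, it is the Coulomb branch of the circular quiver with one node between consecutive triangles and one flavor, of mass $\nu_p$, for each two-way part [4, Theorem 6.18 and §6.8]. See also [19, §3].

These isomorphisms hold in families over the parameters. They preserve Poisson brackets and the flavor torus action. They preserve the R-charge, at least up to a linear function of the flavor charges.

The path that makes its $p$-th step at $a=b_p$ is of the first kind and gives $R_0$. Since $k$ is good, $\ell_p$ is nondecreasing, so there is also a path that makes its $p$-th step at $a=\ell_p$. It is of the second kind, with ranks $m_a$, and gives $R'_0$ by (C2). This proves assumption 3, and shows that (7) equals $\sum m_a$. An overall sign in the conventions is harmless, since transposing all fields is an automorphism of $R$ that reverses $\chi$.

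The Lemma now gives $\Phi$. Since $R_0$ is normal and its units are constant, $\Phi$ is unique in each weight up to a scalar. It is therefore homogeneous, and it shifts the R-charge by a linear function of the baryon and flavor charges. On both sides, the lowest R-charge in a given charge sector is unchanged when all charges are reversed. This follows from transposition for $R$ and from the monopole formula for $R'$. The linear function is thus even, hence zero. ∎

### 4.2 Quivers with Too Few Flavors

We now prove Theorem 1. Let $R^\circ(k,\Gamma)$ be the image of $R(k,\Gamma)$ in the reduction of its localization at the generic point of $\Gamma_{\mathbb C}$.

Apply Proposition 1 with $\Lambda=\Gamma$. In the situation of move (B), the mesonic part misses the generic point. In the situation of move (M), it is the whole Higgs branch. Thus

$$R^\circ(k,\Gamma)=\begin{cases}\mathrm{Tw}^{e_i}_{\chi_i}R^\circ(k-e_i1_i,\ s_i\Gamma)&\text{for (B)},\\[2pt] R^\circ(k-1_i,\ \Gamma)&\text{for (M)}.\end{cases} \tag{8}$$

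The ring is zero if the procedure fails. For good $k$ we have $R^\circ=R$. Combining (8), Proposition 2 and (C4), we find that *$R^\circ(k,\Gamma)$ is the Coulomb branch ring of the B-model for $\Gamma$.*

Let $X_\Gamma$ be its spectrum, and let $Y_\Gamma$ be the spectrum of its weight zero part. Twisting does not affect weight zero. So $Y_\Gamma$ is flat over $\Gamma_{\mathbb C}$, with irreducible fibers of dimension $2d(\Gamma)$. This shows that $d(\Gamma)$ is independent of the order of the moves. Note also that (B) preserves the expression (7), while (M) raises it by $e_i-1$.

*Every component of $\mathcal H(k,\Lambda)$ is some $X_\Gamma$ with $\Gamma$ saturated,* embedded so that all weights outside $\Gamma$ vanish. We prove this by induction on $\sum k_i$. For good $k$ the Higgs branch is $X_\Lambda$. Otherwise apply Proposition 1.

The components of the mesonic part have the stated form by induction and (8). By induction, the baryonic part is a union of twists of varieties labelled by lattices $s_i\Gamma$. If $\chi_i\not\equiv0$ on $\Gamma$, the twist is $X_\Gamma$ by (8). If $\chi_i\equiv0$ on $\Gamma$, it lies in the mesonic part and can be discarded.

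It remains to decide which $\Gamma$ occur. Let $Y$ be the quotient of $\mathcal H(k,\Lambda)$ by the baryonic torus. Then $Y_\Gamma$ is the closure of the part of $Y$ over the generic point of $\Gamma_{\mathbb C}$, and $Y$ is a finite union of such varieties.

For $\Gamma\subset\Gamma'$, the restriction of a nonempty $Y_{\Gamma'}$ to $\Gamma_{\mathbb C}$ is irreducible and dominates $\Gamma_{\mathbb C}$. It is therefore contained in $Y_\Gamma$. Hence $d(\Gamma')\le d(\Gamma)$, with equality exactly when $Y_\Gamma\subset Y_{\Gamma'}$. So $\Gamma$ is admissible if and only if $Y_\Gamma$ is a component of $Y$.

Each component of $Y$ is the image of a component of the Higgs branch, and its image in $\Lambda_{\mathbb C}$ determines $\Gamma$. Thus every admissible $\Gamma$ occurs.

Conversely, let $X_\Gamma$ be a component, and choose an admissible $\Gamma'$ with $Y_\Gamma\subset Y_{\Gamma'}$. The weights occurring on $X_\Gamma$ form a group, so its general torus orbit is closed. Each fiber over $Y$ contains only one closed orbit, and over $Y_{\Gamma'}$ that orbit lies in $X_{\Gamma'}$. Hence $X_\Gamma\subset X_{\Gamma'}$, which forces $\Gamma=\Gamma'$. This proves Theorem 1.

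### 4.3 Linear Chains

We next derive (5) and (6). The moves depend only on which differences $\nu_p-\nu_q$ vanish on $\Gamma$. An admissible lattice is the largest one on which these differences vanish, so it comes from a partition $P$.

Think of the indices $p$ as branes carrying the numbers $\ell_p$. Move (B) exchanges two adjacent branes from different blocks. Move (M) passes one unit to the right between adjacent branes of the same block. The order within a block never changes.

Let $\kappa_j$ be the sum of the first $j$ linking numbers in a block, and let $\kappa'_j$ be the corresponding sum at the end. Move (M) lowers $\kappa_j$ by one at a place where $2\kappa_j>\kappa_{j-1}+\kappa_{j+1}$. Any integer-valued convex function $u\le\kappa$ has $u_j<\kappa_j$ at that place, so it stays below. Consequently

$$\kappa'\text{ is the greatest integer-valued convex function below }\kappa. \tag{9}$$

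In particular $\ell'$ is well defined, and $\ell^+$ is $\ell'$ arranged in nondecreasing order.

For $0\le a\le n$ we have $h(0,a)=\sum_{b=1}^ai_b$, so (3) gives (5). Continue the moves formally even if a rank becomes negative. Since ranks only decrease, the procedure succeeds exactly when the final ranks are nonnegative. By (2),

$$\min_{0\le p\le r}k_p^+=\min_{0\le p\le r,\ 0\le a\le n}h^+(p,a)=\min_{0\le a\le n}m_a ,$$

which gives the stated criterion.

To prove (6), evaluate its right side at each stage, using the current order and linking numbers and keeping the final labels $\ell'$ fixed. Move (M) leaves it unchanged. A move (B) between $\sigma$ and $\tau$ lowers it by $e_i$, the number of hypermultiplets recorded. At the end it is zero. This proves (6).

### 4.4 The Coulomb Branch near a Singular Point

We now prove Theorem 2. The Coulomb branch of the unitary version of the A-model is the bow variety with dimensions (2) and the roles of the steps exchanged. The $a$-steps now carry pairs of opposite maps. The $p$-th step carries a triangle

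$$A:V_-\to V_+,\quad B_\pm\in\operatorname{End}V_\pm,\quad I:\mathbb C_p\to V_+,\quad J:V_-\to\mathbb C_p,$$

subject to $B_+A-AB_-+IJ=0$ and two open conditions. No nonzero $B_-$-invariant subspace lies in $\ker A\cap\ker J$. No proper $B_+$-invariant subspace contains $\operatorname{im}A+\operatorname{im}I$. Triangles form a smooth affine symplectic variety [4, §3]. If $I=J=0$, the conditions say that $A$ is invertible.

We use the path $(0,0)\to(0,n)\to(r,n)$. Let $\mathbb M$ be the product of the spaces attached to its steps. The topological torus scales the lines $\mathbb C_p$. By (C3), the Coulomb branch of the A-model is the Hamiltonian reduction of $\mathbb M$ by $\prod GL(V)\times(\mathbb C^\times)^{P_0}$.

By the symplectic slice theorem [20], the formal neighborhood of a closed orbit with stabilizer $K$ is that of the origin in the reduction of the symplectic slice representation by $K$. We must find a point at which this linear model is the B-model.

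*Choice of the point.* For each block $\sigma$ of $P$ put

$$h_\sigma(p,a)=\sum_{q\in\sigma,\ q\le p}(\ell_q-a)+\sum_{q\in\sigma}(a-\ell'_q)_+ . \tag{10}$$

Then $h=m_a+\sum_\sigma h_\sigma$. Each $h_\sigma$ is the function (2) of a linear unitary quiver, with ranks $\kappa_j-\kappa'_j\ge0$. Its bow variety is a Coulomb branch. By (C1) it has a point at which all vector multiplet scalars vanish, and hence also the torus moment map. Extend this point to the full diagram by taking $A=1$ and $I=J=0$ at the triangles outside $\sigma$.

For $0<a<n$, let $S_a$ be the one dimensional representation at the vertex $(0,a)$. Take the direct sum of the points just chosen and of $m_a$ copies of each $S_a$. The result has zero moment map and is fixed by

$$K_0=\prod_aGL(m_a)\times(\mathbb C^\times)^P .$$

By Luna's slice theorem, the closed orbit in its orbit closure contains a point $x$ whose stabilizer $K$ contains $K_0$.

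*The stabilizer equals $K_0$.* The group $K$ is reductive, and it is the unit group of the endomorphism algebra of $x$. That algebra is therefore semisimple. So $x$ is a direct sum with one framed summand $x_\tau$ for each block $\tau$ of a partition $P'$, together with unframed summands. Here $P'$ refines $P$ and is equal to or coarser than $P_0$.

An unframed summand has invertible maps $A$, so it vanishes at the vertices $(p,n)$. It is thus a module over the preprojective algebra of type $A_{n-1}$. Since the orbit is closed, it is semisimple, and hence a sum of copies of the $S_a$. Let $m'_a$ be their total multiplicities. As $K\supset K_0$, we have $m'_a\ge m_a$.

Let $g_\tau(a)$ be the dimension of $x_\tau$ at $(0,a)$. A Hanany–Witten transition constructs the new space as a cokernel, so it cannot produce a negative dimension from an existing point. Applied to $x_\tau$, this gives

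$$g_\tau(a)+\kappa_j-ja\ge0$$

for all $a$ and $j$, with $\kappa$ taken in the block $\tau$. The function $j\mapsto\max_a\big(ja-g_\tau(a)\big)$ is thus integer-valued, convex and below $\kappa$. By (9) it lies below $\kappa'$. Hence

$$g_\tau(a)\ge\max_j(ja-\kappa'_j)=\sum_{q\in\tau}(a-\ell'_q)_+ , \tag{11}$$

with $\ell'$ computed for $P'$.

Summing over $\tau$ gives $m_a(P')\ge m'_a\ge m_a(P)$. Admissibility now forces $P'=P$. Therefore $m'_a=m_a$, equality holds in (11), and $K=K_0$. The framed summands have the dimensions (10).

*The slice representation.* As a representation of $K$, the tangent space to a triangle is

$$\operatorname{End}V_-+\operatorname{End}V_++\operatorname{Hom}(\mathbb C_p,V_+)+\operatorname{Hom}(V_-,\mathbb C_p),$$

since $A$ cancels against the equation. Add the two-way parts, and subtract $2\operatorname{End}V$ at every vertex. Up to trivial summands, the slice representation is

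$$2\operatorname{Lie}K-\sum_{a\text{-steps}}\operatorname{End}(V_+-V_-)+\sum_p\big[\operatorname{Hom}(\mathbb C_p,V_+)+\operatorname{Hom}(V_-,\mathbb C_p)\big].$$

The adjoint of each $GL(m_a)$ cancels. Write $\Delta_ah=h(0,a)-h(0,a-1)$. The number of hypermultiplets between two different summands $y,z$ is

$$-\sum_{a=1}^n\Delta_ah_y\,\Delta_ah_z+\sum_{p\in y}h_z(p,n)+\sum_{p\in z}h_y(p,n). \tag{12}$$

From (10),

$$\Delta_ah_\sigma=\#\{q\in\sigma:\ell'_q<a\},\qquad h_\sigma(p,n)=\sum_{q\in\sigma,\ q>p}(n-\ell_q).$$

So (12) gives one edge between $S_a$ and $S_{a+1}$, and $\#\{q\in\sigma:\ell'_q=a\}$ edges between $S_a$ and $x_\sigma$. Between $x_\sigma$ and $x_\tau$ it gives

$$\sum_{p\in\sigma,\,q\in\tau}\Big[-\big(n-\max(\ell'_p,\ell'_q)\big)+\big(n-\ell_{\max(p,q)}\big)\Big]=E_{\sigma\tau}.$$

The slice representation is therefore the matter of the B-model plus a trivial representation $\mathbb C^{2f}$. This proves Theorem 2.

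### 4.5 The Conifold Transition for Each Cone

Finally we return to the geometry of [2]. Take a linear quiver with $e_i\ge0$ at every gauge node, so that the four dimensional theory is asymptotically free or conformal. Then $\ell_1\ge\cdots\ge\ell_r$. The threefold is $uv=F$ over the resolved surface $xy=z^n$, where [2, 21]

$$F=\sum_{p=0}^r g_p(z)\,z^{\sum_{b=1}^n(p-i_b)_+}\,x^{r-p},\qquad \deg g_p=k_p. \tag{13}$$

Along the exceptional curve $C_a$, the functions $x$ and $z$ vanish to orders $a$ and $1$. A general $F$ vanishes there to order $ra-h(0,a)$, and this fixed factor is divided out.

Let $P$ be admissible. For each block put

$$F_\sigma=\sum_{j=0}^{|\sigma|}f_{\sigma,j}(z)\,x^{|\sigma|-j},$$

where $f_{\sigma,j}$ is a general combination of the powers $z^{\kappa'_j},\dots,z^{\kappa_j}$. The roots of $F_\sigma$ behave as $x\sim z^{\ell_p}$ at infinity and as $x\sim z^{\ell'_p}$ at zero, for $p\in\sigma$.

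The product $F=\prod_\sigma F_\sigma$ belongs to the family (13). Indeed, its coefficient of $x^{r-p}$ has degree $k_p+\sum_b(p-i_b)_+$, and vanishes at zero to order at least $k^+_p+\sum_b(p-i_b)_+$.

Along $C_a$ this product vanishes to order $\sum_p\min(a,\ell'_p)$. Removing the fixed factor leaves exactly $m_a$. The non-compact curve $D_\sigma$ defined by $F_\sigma$ meets $C_a$ once for every $p\in\sigma$ with $\ell'_p=a$.

Two curves $D_\sigma$ and $D_\tau$ meet at the nonzero roots of the resultant of $F_\sigma$ and $F_\tau$. Its degree minus its order at zero is

$$\sum_{p\in\sigma,\,q\in\tau}\big[\max(\ell_p,\ell_q)-\min(\ell'_p,\ell'_q)\big].$$

This equals $E_{\sigma\tau}$, because $\ell$ is nonincreasing and $\ell$ and $\ell'$ have the same sum on each block.

The B-model of each cone is thus the intersection graph of the divisor $\sum_am_aC_a+\sum_\sigma D_\sigma$. Its non-abelian nodes come from the $A_{m_a-1}$ singularities along the $C_a$, as in [2]. The extra hypermultiplets (6) come from the conifold points where two non-compact curves cross.
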